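\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prob}{Problem}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\kk}{{\bf k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ts}{\tilde{\bf s}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\eop}{\ \rule{3mm}{3mm}\medskip}

\begin{document}
\title{{\bf Dunkl subalgebras of quantized and multiparameter bracket algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the algebra generated by the Dunkl elements in the bracket
algebra of Kirillov and Maeno, in its quantization, and in its multiparameter
deformations, for all classical root systems and for $F_4$. In every
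deformation this algebra is free over the ring generated by the parameters,
and its relations are deformations of the first $k$ basic invariants. Here $k$
is the rank in types $A$ and $D$, while $k=2$ in types $B$ and $C$, and $k=1$
in type $F_4$. In types $B_n$ and $C_n$ we give explicit new relations of
degrees $6,8,\ldots,2n$, extending the 4-term relation. Once they are imposed,
the Dunkl elements generate the small quantum cohomology ring of the flag
variety, and none of these families follows from those of lower degree.
We also determine the Dunkl subalgebra for all dihedral groups. In type $E$ we
show that the invariants of degree less than 12 vanish and that the quantum
conjecture of Kirillov and Maeno is equivalent to the classical one. The
latter is not settled here.
\end{abstract}

\section*{Introduction}

S. Fomin and A. N. Kirillov \cite{FK} found the cohomology ring of the flag
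variety of type $A$ inside a noncommutative quadratic algebra, as the
subalgebra generated by the Dunkl elements. The quantum and multiparameter
versions of their relations were proved by A. Postnikov \cite{Po}. The
quadratic algebra is a braided Hopf algebra \cite{FP}, \cite{MS}, and it has
recently been shown to be infinite dimensional for $S_n$, $n\geq 6$ \cite{AH}.

A. N. Kirillov and T. Maeno \cite{KM} attached a bracket algebra $BE(W)$ and a
quantization $qBE(W)$ to every finite Coxeter group $W$. They conjectured that
the Dunkl elements generate the coinvariant algebra in the former and, for Weyl
groups, the quantum cohomology ring $QH^*(G/B)$ in the latter. Their Theorems
5.1 and 7.2 assert this for the classical types and in rank two. They also
proposed a multiparameter deformation \cite[Remark 6.1]{KM}. Later
Y. Bazlov \cite{Ba} realized the coinvariant algebra of every $W$ in the
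Nichols algebra, which has more relations, and a quantum analog was given in
\cite{KM2}. The relations of the Nichols algebra are not known explicitly, and
these results do not decide what happens in $BE(W)$ or $qBE(W)$.

In this paper we compute the Dunkl subalgebras themselves, with arbitrary
parameters. The answer confirms the two theorems of \cite{KM} in types $A_n$,
$D_n$, $B_2$ and extends them to the multiparameter setting. In the other cases
it differs from what is stated there. For $B_n$ and $C_n$ we find the missing
relations. This gives an explicitly presented model of $QH^*(G/B)$ in every
classical type.

The paper is arranged as follows.

Section 1 contains three lemmas on Coxeter groups. In Section 2 we recall the
bracket algebra. For the types $B_n$ and $C_n$ we introduce a chain of
quotients $BE_1\to BE_2\to\cdots\to BE_n$, in which $BE_1$ is quadratic and
$BE_2$ is the algebra of \cite{KM}.

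In Section 3 we state the result without parameters, Theorem 3.1, and prepare
two tools for its proof. The first shows that an invariant can fail to vanish
only because of a parabolic subsystem whose Coxeter number is at least twice
its rank. The second produces derivations of the ring of invariants which
preserve the relations among the Dunkl elements.

In Section 4 we prove that the Dunkl subalgebra deforms flatly when the
parameters are introduced, Theorem 4.1.

In Section 5 we obtain the quantum result, Theorem 5.1. In particular, the
Dunkl elements of $qBE_k$ satisfy the first $k$ relations of B. Kim \cite{Kim}
and no others. They generate $QH^*(G/B)$ exactly when $k=n$.

Section 6 treats the individual root systems and completes the proof of
Theorem 3.1.

Some questions are left open. We do not decide the conjectures of \cite{KM} in
type $E$. For $E_6$ we reduce both of them to the vanishing of one central
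element of degree 12. For $H_3$ and $H_4$ we show only that the Dunkl subalgebra
is infinite dimensional. We prove that the quantum parameters $q_s$ remain
algebraically independent, but we do not prove this for general parameters.

\section{Coxeter groups}

Let $(W,S)$ be a finite Coxeter system of rank $n$, with reflection
representation $V$, root system $\Phi$, positive roots $\Phi_+$ and length
function $l$. Put $\gamma^\vee=2\gamma/(\gamma,\gamma)$. Let $R$ be the
symmetric algebra of $V$, and let $f_1,\ldots,f_n$ be basic invariants, listed
by increasing degree. The coinvariant algebra is
${\bf S}_W=R/(f_1,\ldots,f_n)$. We write
$\partial_\gamma=(1-s_\gamma)/\gamma$.

A {\it flat} is a subspace $Y\subset V$ spanned by roots. The reflections in
the roots of $Y$ generate a group $W_Y$. We denote by $h(Y)$ the largest degree
of a basic invariant of $W_Y$.

The first lemma is a case of Scott's inequality \cite{Sc}.

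\begin{lem}\label{scott}
If $s_{\gamma_1}\cdots s_{\gamma_d}=1$ and the $\gamma_i$ span $Y$, then
$d\geq 2\dim Y$.
\end{lem}
\pf The roots $\beta_i=s_{\gamma_1}\cdots s_{\gamma_{i-1}}\gamma_i$ also span
$Y$. The map $Y\to\R^d$, $x\mapsto((x,\gamma_i^\vee))_i$, is injective, and the
map $\R^d\to Y$, $(c_i)\mapsto\sum c_i\beta_i$, is surjective. Their composite
is $1-s_{\gamma_1}\cdots s_{\gamma_d}=0$. \eop

\begin{lem}\label{stable}
An ideal of $R$ which is stable under all $\partial_\gamma$ is generated by
its intersection with $R^W$.
\end{lem}
\pf By \cite{BGG}, \cite{Hi}, the ring $R$ has an $R^W$-basis $X_w$, $w\in W$,
with $\partial_vX_w=\delta_{v,w}$ for $l(v)\geq l(w)$. Let $g=\sum g_wX_w$ lie
in the ideal, and take a longest $w$ with $g_w\neq0$. Then $g_w=\partial_wg$
lies in the ideal. Subtract $g_wX_w$ and repeat. \eop

\begin{lem}\label{cover}
Let $\gamma$ be a positive root in a flat $Y$ of type $B_2$, not simple in
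$\Phi_+\cap Y$. If $l(ws_\gamma)=l(w)+1$, then $w\gamma$ is a simple root of
$\Phi_+\cap wY$.
\end{lem}
\pf Let $N=\{\alpha>0\mid s_\gamma\alpha<0\}$. Then $l(ws_\gamma)-l(w)$ is the
sum of the signs of the roots $w\alpha$, $\alpha\in N$. We have $w\gamma>0$.
The set $N\setminus\{\gamma\}$ splits into pairs $\{\alpha,-s_\gamma\alpha\}$.
Each pair adds up to a positive multiple of $\gamma$, so it contributes 0 or 2.
Hence every pair contributes 0. The two neighbors of $\gamma$ in $Y$ form such
a pair, so one neighbor of $w\gamma$ in $wY$ is negative. \eop

\section{Bracket algebras}
\subsection{Definitions}

Let $F$ be the free algebra over $\R$ on the letters $[\gamma]$,
$\gamma\in\Phi_+$, and put $[-\gamma]=-[\gamma]$. The group $W$ acts by
$w[\gamma]=[w\gamma]$. A word $[\gamma_1]\cdots[\gamma_d]$ has {\it degree} $d$
and {\it $W$-degree} $s_{\gamma_1}\cdots s_{\gamma_d}$. Its {\it support} is the
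span of the $\gamma_i$. An element of $W$-degree 1 is called {\it closed}.

For roots $\alpha\neq\pm\beta$ put $\beta_0=\alpha$, $\beta_1=\beta$ and
$\beta_{i+1}=-s_{\beta_i}\beta_{i-1}$. If $s_\alpha s_\beta$ has order $m$, then
$(\beta_m,\beta_{m+1})=\pm(\beta_0,\beta_1)$. We set
\[ r(\alpha,\beta)=\sum_{i=0}^{m-1}[\beta_i][\beta_{i+1}], \]
and we denote by $U$ the quotient of $F$ by all these elements. The
{\it quadratic algebra} is the quotient of $U$ by all $[\gamma]^2$.

Consider a flat of dimension two with $2m\geq8$ roots. Number them
$\gamma_0,\gamma_1,\ldots$ in circular order, starting anywhere, and let
$p=\lfloor m/2\rfloor-1$. The associated {\it 4-term element}, with center
$\gamma_p$, is
\[ [\gamma_p]X+X[\gamma_p],\qquad
X=[\gamma_0][\gamma_1]\cdots[\gamma_{2p}]+[\gamma_{2p}]\cdots[\gamma_1][\gamma_0]. \]

\begin{dfn}{\rm (\cite{KM})}
The bracket algebra $BE(W)$ is the quotient of the quadratic algebra by all
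4-term elements.
\end{dfn}

\begin{rem}\label{conv}
{\rm 1) We take the quadratic relations as they appear in the explicit lists of
\cite[Section 9]{KM}. We take the 4-term relations to be stable under $W$, as in
\cite[Remark 2.1]{KM}. A reading of \cite[Definition 2.1]{KM} with fewer
relations gives an algebra which maps onto ours, so our nonvanishing statements
hold for it too.

2) The relations are homogeneous in the letters of each $W$-orbit of roots.
Rescaling these letters is therefore an automorphism. For this reason the
lengths of the roots matter only from Section 5 on, where they are the
crystallographic ones.}
\end{rem}

In type $B_n$ write $[i,a]=[e_i-e_a]$, $\overline{[i,a]}=[e_i+e_a]$ and
$[i]=[e_i]$. In type $C_n$ put $[i]=[2e_i]$ instead. For $i\notin I$ define
\[ X_{i,\emptyset}=[i],\qquad
X_{i,I}=\sum_{a\in I}\Bigl([i,a]\,X_{i,I\setminus a}\,\overline{[i,a]}
+\overline{[i,a]}\,X_{i,I\setminus a}\,[i,a]\Bigr). \]

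\begin{dfn}
For a nonempty set $K\subset\{1,\ldots,n\}$ with least element $i$, put
\[ P_K=\sum_{I\sqcup J=K\setminus i}X_{i,I}X_{i,J}, \]
where the sum is over ordered pairs $(I,J)$. For $1\leq k\leq n$, the algebra
$BE_k=BE_k(B_n)$ is the quotient of the quadratic algebra by all $P_K$ with
$|K|\leq k$.
\end{dfn}

Each $X_{i,I}$ has $W$-degree $s_{e_i}$, so $P_K$ is closed. It is a sum of
$2^{|K|-1}|K|!$ words of degree $2|K|$. We have $P_{\{i\}}=[i]^2$, and
$P_{\{i,a\}}$ is the 4-term element with center $e_i$. The first new element is
\[ P_{\{1,2,3\}}=[1]X_{1,\{2,3\}}+X_{1,\{2,3\}}[1]
+X_{1,\{2\}}X_{1,\{3\}}+X_{1,\{3\}}X_{1,\{2\}}. \]

From now on $A$ denotes the quadratic algebra, $BE(W)$, or $BE_k$. All the
relations are homogeneous for degree, $W$-degree and support, so $A$ has these
three gradings. Let $A_Y$ be the subalgebra generated by the letters of a flat
$Y$. Killing the other letters gives a retraction $\pi_Y:A\to A_Y$, and $A_Y$
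is presented by the relations supported in $Y$.

\subsection{Coproduct and Dunkl elements}

Suppose that $W$ acts on an algebra $C$, and that an algebra $C'$ is
$W$-graded. We multiply in $C\otimes C'$ by
\[ (a\otimes b)(a'\otimes b')=a\,w(a')\otimes bb',\qquad
b\mbox{ of $W$-degree }w. \]
The rule $\Delta[\gamma]=[\gamma]\otimes1+1\otimes[\gamma]$ defines a
coassociative algebra map $F\to F\otimes F$. An element $a$ is
{\it primitive} if $\Delta a=a\otimes1+1\otimes a$. The squares $[\gamma]^2$
are primitive. So are the $r(\alpha,\beta)$, because the terms
$[\beta_i]\otimes[\beta_{i+1}]-[\beta_{i-1}]\otimes[\beta_i]$ cancel in the sum.

We call $A$ {\it admissible} if the action of $W$ and the map $\Delta$ descend
to $A$. The quadratic algebra is admissible.

\begin{dfn}
The Dunkl elements are
$\theta(x)=\sum_{\gamma>0}(x,\gamma^\vee)[\gamma]$, $x\in V$.
\end{dfn}

They span the same space as the elements $\theta_s$ of \cite{KM}. The bivector
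$\beta_i^\vee\wedge\beta_{i+1}^\vee$ does not depend on $i$. Hence
\begin{equation}\label{comm}
\theta(x)\theta(y)-\theta(y)\theta(x)
=\sum\bigl((x,\alpha^\vee)(y,\beta^\vee)-(y,\alpha^\vee)(x,\beta^\vee)\bigr)
\,r(\alpha,\beta),
\end{equation}
where each relation is counted once. We obtain a $W$-equivariant algebra map
$\theta:R\to U$. Let $\fa$ be the kernel of $\theta:R\to A$. The
{\it Dunkl subalgebra} of $A$ is $R/\fa$.

We shall also use equivariant Dunkl elements, cf.\ \cite{KM3}. In $R\otimes U$
the commutator of $x$ and $\theta(y)$ is
$\sum_{\gamma>0}(x,\gamma^\vee)(y,\gamma^\vee)\,\gamma\otimes[\gamma]$, which is
symmetric in $x$ and $y$. So there is an algebra map
\[ \delta:R\to R\otimes U,\qquad \delta(x)=x+\theta(x). \]
Checking on $V$, we find
\begin{equation}\label{coass}
(\delta\otimes1)\delta=(1\otimes\Delta)\delta,\qquad
(\theta\otimes1)\delta=\Delta\theta .
\end{equation}

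The graded dual $F^*$ is an algebra under $\phi\psi=(\phi\otimes\psi)\Delta$,
and $U^*$ is a subalgebra. If $A$ is admissible, then $A^*$ is a subalgebra of
$U^*$. Let $(\gamma_1|\cdots|\gamma_d)\in F^*$ be the functional which extracts
the coefficient of $[\gamma_1]\cdots[\gamma_d]$.

For $\phi\in U^*$ put $\hat\phi=(1\otimes\phi)\delta$. By (\ref{coass}), this
defines an action of $U^*$ on $R$. The functional $(\gamma)$ acts as
$\partial_\gamma$, since the two operators agree on $V$ and obey the same
twisted Leibniz rule. The next lemma follows the method of \cite{Ba}.

\begin{lem}\label{ker}
If $A$ is admissible, then $\fa$ is stable under $\hat\phi$ for every
$\phi\in A^*$. In particular, $\fa$ is generated by invariants of positive
degree.
\end{lem}
\pf By (\ref{coass}), we have $\theta(\hat\phi g)=(1\otimes\phi)\Delta\theta(g)$.
Now apply Lemma \ref{stable}. \eop

\section{Algebra generated by Dunkl elements}

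\begin{thm}\label{main}
{\rm (a)} In types $A_n$ and $D_n$ the Dunkl subalgebra of $BE(W)$ is
${\bf S}_W$.

{\rm (b)} In types $B_n$ and $C_n$ the Dunkl subalgebra of $BE_k$ is
$R/(f_1,\ldots,f_k)$.

{\rm (c)} In types $F_4$ and $I_2(m)$, $m\geq5$, the Dunkl subalgebra of
$BE(W)$ is $R/(f_1)$.

{\rm (d)} In type $E$ every homogeneous invariant of positive degree less than
$12$ lies in $\fa$. In type $E_6$ the element $\theta(f_6)$ is central and
primitive. The Dunkl subalgebra is ${\bf S}_W$ if this element is zero, and
$R/(f_1,\ldots,f_5)$ otherwise.
\end{thm}

\begin{prop}\label{prim}
The algebras $BE_k$ are admissible. If $|K|=k+1$, then $P_K$ is primitive in
$BE_k$. In the quadratic algebra, the 4-term elements of a flat of type $B_2$
are primitive and agree up to sign. Consequently $BE_2=BE(B_n)$, and $BE(W)$ is
admissible for every irreducible Weyl group other than $G_2$.
\end{prop}

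Part (a) of the theorem is due to \cite{FK} and \cite{KM}; we give a short proof
because it is needed for (b). Both statements are proved in Section 6, which
does not depend on Sections 4 and 5.

\begin{cor}
Let $W$ be irreducible and not of type $E$. The Dunkl subalgebra of $BE(W)$ is
${\bf S}_W$ if $W$ has type $A_n$, $D_n$ or $B_2$. Otherwise it is infinite
dimensional.
\end{cor}
\pf Only $H_3$ and $H_4$ remain. Apply $\pi_Y$ for a flat $Y$ of type $I_2(5)$.
It maps one Dunkl subalgebra onto the other. \eop

\subsection{The first obstruction}

Write $\delta_d(g)$ for the component of $\delta(g)$ in $R\otimes A_d$. Thus
$\delta_0(g)=g$, and $\delta_d(g)=\theta(g)$ if $g$ has degree $d$.

\begin{prop}\label{bound}
Suppose that $d>0$ is the least degree for which $\delta_d$ is nonzero on $R^W$.

{\rm (a)} The map $\delta_d$ is a derivation on $R^W$, and its values are closed.

{\rm (b)} If some value has a nonzero component with support $Y$, then
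\[ 2\dim Y\leq d\leq h(Y). \]
\end{prop}
\pf (a) Let $f\in R^W$. The element $\delta(f)$ commutes with $x+\theta(x)$. The
element $\delta_{d-1}(f)$ is $0$ or $f$, so it commutes with $\theta(x)$.
Therefore $\delta_d(f)$ commutes with $x$. If $c_w$ is its component of
$W$-degree $w$, this says that $(wx-x)c_w=0$ for all $x$. Hence $c_w=0$ for
$w\neq1$. The Leibniz rule follows from the minimality of $d$.

(b) The first inequality is Lemma \ref{scott}. Put $\delta^Y=\pi_Y\delta$, and
let $d'\leq d$ be the least positive degree for which $\delta^Y_{d'}$ is nonzero
on $R^{W_Y}$. By the argument of (a), the map $\delta^Y_{d'}$ is a derivation
from $R^{W_Y}$ to a free $R$-module. Since $R^{W_Y}$ is algebraic over $R^W$,
this derivation cannot vanish on $R^W$. So $d'=d$. The derivation kills
$Y^\perp$, hence it is nonzero on a basic invariant of $W_Y$ acting on $Y$.
That invariant has degree at least $d$. \eop

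The algebra $A_Y$ of a line $Y$ vanishes in degrees $\geq2$. So in
Proposition \ref{bound} we always have $\dim Y\geq2$ and $d\geq4$. In
particular, $f_1\in\fa$.

\subsection{Derivations preserving the relations}

Assume that $W$ has type $B_n$ or $F_4$. For an orbit $C$ of roots, let $\xi_C$
be the derivation of the fraction field of $R$ given by
\[ \xi_C(x)=\sum_{\gamma\in C\cap\Phi_+}\frac{(x,\gamma^\vee)}{\gamma},
\qquad x\in V. \]
We write $\xi_{\rm sh}$ and $\xi_{\rm lo}$ for the short and the long orbit.

\begin{prop}\label{der}
The derivations $\xi_C$ preserve $R^W$. Suppose that $A$ is admissible and is
defined by relations of degree at most $2k$. Then every iterated commutator
with more than $k$ factors $\xi_{\rm sh},\xi_{\rm lo}$ preserves $\fa\cap R^W$.
\end{prop}

We realize $\xi_C$ by a sum of divided squares. The model for this is the Lie
algebra generated by divided powers in \cite{Lu} and, for Nichols algebras of
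diagonal type, in \cite{AAR}.
\medskip

\pf Put $E_\gamma=(\gamma|\gamma)\in U^*$ and
$E_C=\sum_{\gamma\in C\cap\Phi_+}E_\gamma$. We have $\hat E_\gamma V=0$ and
\[ \hat E_\gamma(gg')=\hat E_\gamma(g)\,g'+g\,\hat E_\gamma(g')
+\partial_\gamma g\,\partial_\gamma g'. \]
So on $s_\gamma$-invariants $\hat E_\gamma$ is the derivation which kills
$\gamma^\perp$ and sends $\gamma^2$ to 4. Hence $\hat E_C=\xi_C$ on $R^W$.

Let $\B\subset A^*$ be the subalgebra generated by the $(\gamma)$. We claim that
commutation with $E_C$ preserves $\B$. Fix a root $\beta$. For a root $\alpha$
put $\alpha'=s_\beta\alpha$. The definition of the product gives
\begin{eqnarray*}
E_\alpha\,(\beta)&=&(\alpha|\alpha|\beta)+(\alpha|\beta|\alpha')+(\beta|\alpha'|\alpha'),\\
(\beta)\,E_\alpha&=&(\beta|\alpha|\alpha)+(\alpha|s_\alpha\beta|\alpha)+(\alpha|\alpha|\beta).
\end{eqnarray*}
Therefore
\[ E_C\,(\beta)-(\beta)\,E_C=\sum_{\alpha\in C\cap\Phi_+}y_\alpha,\qquad
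y_\alpha=(\alpha|\beta|\alpha')-(\alpha|s_\alpha\beta|\alpha). \]
Note that $y_{-\alpha}=y_\alpha$. Also $y_\alpha=0$ if $\alpha$ is proportional
or orthogonal to $\beta$. The remaining roots fall, up to sign, into pairs
$\{\alpha,\alpha'\}$. With $\eta=s_\alpha\beta$ we have
\[ z_\alpha:=(\alpha)(\eta)(\alpha)
=-y_\alpha-(\eta|s_\alpha\alpha'|\alpha)-(\eta|\alpha|\alpha'). \]
If $s_\alpha s_\beta$ has order 3, choose the sign of $\alpha$ so that
$\alpha'=\eta=\alpha+\beta$. Then $y_\alpha+y_{\alpha'}=-z_\alpha$. If the order
is 4, then $\alpha\perp\alpha'$ and $s_{\alpha'}\beta=-\eta$. In this case
$y_\alpha+y_{\alpha'}=-z_\alpha-z_{\alpha'}$. The claim follows.

Put $(L_\gamma\phi)(a)=\phi([\gamma]a)$ and $(R_\gamma\phi)(a)=\phi(a[\gamma])$.
Consider the $W$-invariant functionals which vanish on all words that are not
closed. They form a subalgebra. On it, $L_\gamma$ and $R_\gamma$ obey the
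ordinary Leibniz rule, by the definition of the product in $F\otimes F$. Now
$L_\gamma E_C$ and $R_\gamma E_C$ lie in $\B$. By the claim and induction,
$L_\gamma\phi$ and $R_\gamma\phi$ lie in $\B$ for every iterated commutator
$\phi$ of the $E_C$.

Suppose that such a $\phi$ has degree greater than $2k$. In that degree the
ideal of $A$ is spanned by products $aPb$, where $P$ is a defining relation and
one of the words $a,b$ is nonempty. Since $\B\subset A^*$, we get
$\phi(aPb)=0$. Thus $\phi\in A^*$, and Lemma \ref{ker} applies. \eop

\begin{lem}\label{tri}
Let $\mathfrak b$ be a proper ideal of $R^W$ containing $f_1,\ldots,f_k$.
Suppose that for each $j>k$ it is stable under a derivation $D_j$ with
$D_jf_j\in\R\setminus\{0\}$ and $D_jf_i=0$ for $i<j$. Then
$\mathfrak b=(f_1,\ldots,f_k)$.
\end{lem}
\pf For $j>k$, the derivation $\partial/\partial f_j$ is an $R^W$-linear
combination of the $D_i$. So the image of $\mathfrak b$ in
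$\R[f_{k+1},\ldots,f_n]$ is a proper ideal which is stable under all partial
derivatives. Such an ideal is zero. \eop

\section{Multiparameter deformation}

In this section and the next, $W$ is an irreducible Weyl group other than
$G_2$. We present $A$ as the quotient of $U$ by a list ${\cal P}$ of closed
elements. The list contains the squares $[\gamma]^2$. For $BE_k$ it also
contains the $P_K$ with $2\leq|K|\leq k$. For $BE(W)$ it also contains at least
one 4-term element for each flat of type $B_2$.

\begin{dfn}
Let $\kk=\R\oplus\kk_+$ be a commutative graded algebra. For each
$P\in{\cal P}$ choose $Q_P\in\kk$ of the same degree as $P$. The corresponding
deformation of $A$ is
\[ \A=(\kk\otimes U)/(P-Q_P\mid P\in{\cal P}), \]
where $\kk$ is central and closed.
\end{dfn}

The multiparameter algebra of \cite[Remark 6.1]{KM} is a special case. Replacing
$\kk$ by its image in $\A$ does not change $\A$. {\it We do so, and regard $\kk$
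as a subring of $\A$.} Choose words $b_i$ which form a basis of $A$.

\begin{thm}\label{flat}
The words $b_i$ form a $\kk$-basis of $\A$. If homogeneous polynomials $g_\nu$
form a basis of $R/\fa$, then the $\theta(g_\nu)$ form a $\kk$-basis of the
Dunkl subalgebra $\kk[\theta]\subset\A$. If $\fa=(f_1,\ldots,f_k)$, then
\[ \kk[\theta]\cong(\kk\otimes R)/(\tilde f_1,\ldots,\tilde f_k) \]
for some homogeneous $\tilde f_j\equiv f_j$ modulo $\kk_+$.
\end{thm}

In particular, $\kk[\theta]$ is a flat deformation of ${\bf S}_W$ in types
$A_n$ and $D_n$, and for $BE_n$ in types $B_n$ and $C_n$, whatever the parameters.

The proof uses a coaction of $A$ on $\A$. It is a familiar fact in the theory
of liftings that a coaction forces flatness, see \cite{AAG}.

\begin{lem}\label{free}
Suppose that $\Delta$ induces a $\kk$-linear algebra map
$\lambda:\A\to A\otimes\A$. Then the $b_i$ form a $\kk$-basis of $\A$. Moreover,
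$\lambda(a)=1\otimes a$ only for $a\in\kk$.
\end{lem}
\pf By induction on the degree, each word is a $\kk$-linear combination of words
$b_i$ of no greater degree. Let $a=\sum c_ib_i$, and let $m$ be the largest
degree of a $b_i$ with $c_i\neq0$. The component of $\lambda(a)$ in
$A_m\otimes\A$ is
\begin{equation}\label{top}
\sum_{\deg b_i=m}b_i\otimes c_i\neq0 .
\end{equation}
Both assertions follow. \eop

\begin{lem}\label{coact}
The map $\lambda$ exists. More precisely, let $P\in{\cal P}$ have degree at
least $4$, and let $A'$ and $\A'$ be defined by the relations of smaller degree.
Then $\lambda(P)=P\otimes1+1\otimes P$ in $A'\otimes\A'$.
\end{lem}
\pf The squares are primitive in $F$, so $\lambda$ exists at the quadratic
stage. The stated formula allows us to pass from each stage to the next. We may
therefore assume that $\lambda$ exists for $\A'$.

By Proposition \ref{prim}, the element $P$ is primitive in $A'$. Put
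$\varepsilon=\lambda(P)-P\otimes1-1\otimes P$. Coassociativity gives
\[ (\Delta\otimes1)\varepsilon=1\otimes\varepsilon+(1\otimes\lambda)\varepsilon . \]
Suppose that $\varepsilon\neq0$. Let $j>0$ be the largest degree of its left
factors, and write that component as $\sum u_i\otimes a_i$ with linearly
independent $u_i\in A'_j$. Compare the terms whose first factor has degree $j$.
We get $\lambda(a_i)=1\otimes a_i$. By Lemma \ref{free}, the $a_i$ are scalars,
and so they are closed. It suffices to show that the terms of $\varepsilon$
with a closed right factor vanish.

We treat $P=P_K$. The 4-term elements are the case $|K|=2$, after the letters
are renamed. Every word of $P_K$ has the form
\[ (x_1\cdots x_p\,[i]\,\bar x_p\cdots\bar x_1)\,
(y_1\cdots y_t\,[i]\,\bar y_t\cdots\bar y_1). \]
Here each pair $x_j,\bar x_j$ or $y_j,\bar y_j$ consists of $[i,a]$ and
$\overline{[i,a]}$ in some order, with different $a$ for different pairs. The
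terms of $\varepsilon$ correspond to the nonempty proper subwords, which go to
the right factor.

A closed subword contains both letters of each pair or neither of them. The
letters of the pairs it contains, if there are any, change the signs of exactly
two coordinates. So a nonempty closed subword contains both letters $[i]$.
If it is proper, take an innermost pair $x,\bar x$ which it omits. The letters
between $x$ and $\bar x$ all go to the right, and their product has $W$-degree
$s_{e_i}$. Hence the left factor contains
$w(x)\cdot ws_{e_i}(\bar x)=-w(x)^2=0$, for some $w\in W$. \eop

\noindent{\it Proof of Theorem \ref{flat}.} The two lemmas give the first
assertion. The elements $\theta(g_\nu)$ are independent in $A$, so by
(\ref{top}) they are independent over $\kk$.

Since $\theta(R)\subset A$ is stable under $W$, we have
$\lambda(\kk[\theta])\subset\theta(R)\otimes\A$. For $a\in\kk[\theta]$ the
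element (\ref{top}) therefore lies in $\theta(R)_m\otimes\kk$. Subtracting a
$\kk$-linear combination of the $\theta(g_\nu)$ from $a$ lowers $m$. By
induction, these elements span $\kk[\theta]$.

If $f_j\in\fa$, we can thus write $\theta(f_j)=\sum c_\nu\theta(g_\nu)$ in $\A$,
homogeneously and with $c_\nu\in\kk_+$. Put $\tilde f_j=f_j-\sum c_\nu g_\nu$.
The quotient of $\kk\otimes R$ by the $\tilde f_j$ is spanned over $\kk$ by the
$g_\nu$. Hence it maps isomorphically onto $\kk[\theta]$. \eop

\section{Quantization and quantum cohomology}

Let $\rho$ be half the sum of the positive roots, and let $q_s$, $s\in S$, be
variables of degree 2. For $\gamma^\vee=\sum n_s\alpha_s^\vee$ put
$q_{\gamma^\vee}=\prod q_s^{n_s}$. For $\gamma>0$, the quantum Bruhat operator
of \cite{KM} acts on the free $\R[q]$-module with basis $W$ by
\[ \ts_\gamma w=\left\{\begin{array}{ll}
ws_\gamma & \mbox{if } l(ws_\gamma)=l(w)+1,\\
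q_{\gamma^\vee}\,ws_\gamma & \mbox{if } l(ws_\gamma)=l(w)+1-2(\rho,\gamma^\vee),\\
0 & \mbox{otherwise.}
\end{array}\right. \]
We use two published results. By the quantum Chevalley formula \cite{FW}, the
operator $\sum_{\gamma>0}(x,\gamma^\vee)\ts_\gamma$ is multiplication by the
divisor class $x$ in the Schubert basis of $QH^*(G/B)$. By \cite{Kim},
\[ QH^*(G/B)=(\R[q]\otimes R)/(J_1,\ldots,J_n), \]
where the $J_j$ are homogeneous and reduce to the $f_j$ at $q=0$.

For $N=\{\alpha>0\mid s_\gamma\alpha<0\}$ we have
\begin{equation}\label{ht}
2(\rho,\gamma^\vee)=\sum_{\alpha\in N}(\alpha,\gamma^\vee)\geq l(s_\gamma)+1 .
\end{equation}
Call $\gamma$ a {\it quantum root} if equality holds. Only for such roots can
$\ts_\gamma$ lower the length.

\begin{prop}\label{rep}
The map $[\gamma]\mapsto\ts_\gamma$ is a representation of $U$ in which each
$P\in{\cal P}$ acts as a scalar $Q_P\in\R[q]$. This scalar is $q_s$ for
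$[\alpha_s]^2$. It is zero for the other squares. It is also zero for a 4-term
element whose center is positive, not simple in its flat, and not quantum.
Finally, it is zero for all $P_K$ with $|K|\geq2$ in type $B_n$.
\end{prop}

This extends \cite[Theorem 7.1]{KM}. We include the whole proof.
\medskip

\pf The statement about squares is immediate from the definition.

The Dunkl elements act by commuting operators, so each $W$-homogeneous
component of (\ref{comm}) acts as zero. Such a component involves a single
relation $r(\alpha,\beta)$, with one exception. In a flat of type $B_2$, the
commutator of the two short letters and that of the two long letters have the
same $W$-degree.

To separate them, let $\rho'$ be half the sum of the short positive roots, and
let $l'(w)$ be the number of short inversions of $w$. Give $w$ the degree
$l'(w)$, and give $q_{\gamma^\vee}$ the degree $2(\rho',\gamma^\vee)$. Put
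$\epsilon_\gamma=1$ for short $\gamma$, and $\epsilon_\gamma=0$ for long
$\gamma$. For a quantum root, the terms of (\ref{ht}) with $\alpha\neq\gamma$
are equal to 1, so $2(\rho',\gamma^\vee)=l'(s_\gamma)+\epsilon_\gamma$. A step
down lowers $l'$ by $l'(s_\gamma)$, and a step up raises it by
$\epsilon_\gamma$. Thus $\ts_\gamma$ has degree $\epsilon_\gamma$, and the two
commutators vanish separately.

Next let $P\in{\cal P}$ have degree at least 4. By induction our module is a
module over the algebra $\A'$ of Lemma \ref{coact}. Since $P$ is closed, it acts
diagonally. For $s\in S$, put $u_sw=sw$ if $l(sw)<l(w)$, and $u_sw=0$ otherwise.
We claim that
\[ (u_s\ts_\gamma-\ts_\gamma u_s)\,w=\left\{\begin{array}{ll}
\pm w & \mbox{if } w\gamma=\pm\alpha_s,\\ 0 & \mbox{otherwise.}
\end{array}\right. \]
This is the known diamond property of the quantum Bruhat graph. The first case
is immediate. In the second case, multiplication by $s_\gamma$ changes the
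lengths of $w$ and $sw$ in the same direction. By (\ref{ht}), the two changes
of length allowed in the definition of $\ts_\gamma$ are lower bounds for changes
in their respective directions. So if either term is nonzero, then $s$ shortens
both $w$ and $ws_\gamma$, and the two terms are equal.

By the Leibniz rule, the coefficient of $v$ in $(u_sP-Pu_s)w$ equals the
coefficient of $v$ in $\bigl(((v^{-1}\alpha_s)\otimes1)\lambda(P)\bigr)w$. This
is zero by Lemma \ref{coact}. A diagonal operator which commutes with all the
$u_s$ is a scalar.

Now let $P$ be a 4-term element with support $Y$, whose center $\gamma$ is as in
the statement. If a word of $P$ acts nontrivially, then both of its letters
$[\gamma]$ give steps up. Suppose that these start at $w$ and $w'$. The roots
$w\gamma$ and $w'\gamma$ are orthogonal and lie in $wY=w'Y$. By
Lemma \ref{cover}, both are simple in that flat, which is impossible.

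Finally let $P=P_K$ in type $B_n$, with support $Y$ and $i=\min K<n$. The root
$e_i$ is not quantum, since $l(s_{e_i})=(\rho,e_i^\vee)=2(n-i)+1$. Again let the
two letters $[i]$ give steps up from $w$ and $w'$. Apply Lemma \ref{cover} to
the planes spanned by $e_i$ and $e_a$, $a\in K\setminus i$. It shows that
$we_i$ and $w'e_i$ both equal the vector $e_j$ of largest index in $wY=w'Y$.
But the letters between the two letters $[i]$ are long and have distinct second
indices, and there is at least one of them. So $w'e_i=\pm we_a$ for some
$a\neq i$, a contradiction. \eop

The algebra $qBE(W)$ of \cite[Definition 6.1]{KM} is the deformation with these
values $Q_P$, where the list contains the 4-term elements named in
Proposition \ref{rep}. Each flat of type $B_2$ contributes to that list. Indeed,
let $\alpha$ be its long simple root and $\beta$ its short one, and put
$\gamma=s_\alpha\beta$. Then $\gamma^\vee=2\alpha^\vee+\beta^\vee$, and
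\[ l(s_\gamma)\leq2l(s_\alpha)+l(s_\beta)\leq2(\rho,\gamma^\vee)-3 . \]

\begin{dfn}
In types $B_n$ and $C_n$, the algebra $qBE_k$ is the deformation of $BE_k$ with
the values $Q_P$ of Proposition \ref{rep}. In type $B_n$, for $k\geq2$, it is
obtained from $qBE(B_n)$ by imposing $P_K=0$ for $3\leq|K|\leq k$.
\end{dfn}

\begin{thm}\label{quantum}
The algebras $qBE(W)$ and $qBE_k$ are free over $\R[q]$, and so are their Dunkl
subalgebras. The latter are as follows.

{\rm (a)} In types $A_n$ and $D_n$, the Dunkl subalgebra of $qBE(W)$ is
$QH^*(G/B)$.

{\rm (b)} In types $B_n$ and $C_n$, the Dunkl subalgebra of $qBE_k$ is
\[ (\R[q]\otimes R)/(J_1,\ldots,J_k). \]
For $k=n$ this is $QH^*(G/B)$. The Dunkl subalgebra of $qBE(W)$ is given by the
same formula with $k=2$.

{\rm (c)} In type $F_4$, the Dunkl subalgebra of $qBE(W)$ is
$(\R[q]\otimes R)/(J_1)$.

{\rm (d)} In type $E$, the Dunkl subalgebra of $qBE(W)$ is $QH^*(G/B)$ if and
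only if that of $BE(W)$ is ${\bf S}_W$.
\end{thm}
\pf By Proposition \ref{rep}, the ring $\R[q]$ embeds in each of these algebras.
So Theorem \ref{flat} applies with $\kk=\R[q]$.

Suppose that $\fa=(f_1,\ldots,f_k)$, where either $k=n$ or
$\deg f_k<\deg f_{k+1}$. The polynomials $\tilde f_j$ act as zero on
$QH^*(G/B)$. By their degrees, they are combinations of $J_1,\ldots,J_k$. The
matrix of coefficients is homogeneous and its constant term is the identity, so
it is invertible. Together with Theorem \ref{main}, this proves (a), (b), (c)
and one direction of (d). For the other direction, the rank of the Dunkl
subalgebra over $\R[q]$ is $\dim R/\fa$. \eop

\begin{rem}
{\rm 1) By Theorem \ref{main} (b), each surjection $BE_k\to BE_{k+1}$ has a
nonzero kernel. So no family of new relations follows from the preceding ones.

2) The identities $J^B_\nu(\tilde\theta;q)=0$ of \cite[Proposition 9.1]{KM} hold
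in $qBE(B_n)$ only for $\nu\leq2$. All of them hold in $qBE_n$.

3) The algebra $qBE(G_2)$ maps onto $BE(G_2)$ at $q=0$. By
Theorem \ref{main} (c), its Dunkl subalgebra is not a finite $\R[q]$-module.}
\end{rem}

\section{Examples}

We now prove Theorem \ref{main} and Proposition \ref{prim}.

\subsection{Simply-laced bracket algebras}

Here $BE(W)$ is the quadratic algebra, so it is admissible. The Coxeter numbers
of $A_j$ and $D_j$ are $j+1$ and $2j-2$. Hence $h(Y)<2\dim Y$ whenever
$\dim Y\geq2$ and all components of $Y$ have type $A$ or $D$.

If all components of $W$ have these types, Proposition \ref{bound} gives
$\delta(f)=f$ for every invariant $f$. So $\theta$ kills the invariants of
positive degree. With Lemma \ref{ker}, this proves Theorem \ref{main} (a).

In type $E$ the flat $Y$ of Proposition \ref{bound} must have a component of
type $E$, so $d\geq12$. In type $E_6$ the degrees are $2,5,6,8,9,12$. Thus
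$\delta(f_6)=f_6+T$, where $T=\theta(f_6)$ is closed. By (\ref{coass}), the
element $T$ is primitive. It commutes with all $\theta(x)$, and comparing
$W$-degrees shows that it commutes with each letter. If $T\neq0$, then the
binomial formula for $\Delta(T^j)$ shows by induction that $T^j\neq0$ for all
$j$. Lemma \ref{ker} now gives Theorem \ref{main} (d).

\begin{prob}
{\rm Decide whether $\theta(f_6)=0$ in $BE(E_6)$.}
\end{prob}

\subsection{$B_n$-bracket algebras}

Take for $f_j$ the elementary symmetric polynomial $\sigma_j$ in the variables
$y_a=e_a^2$. For a set $K$, let $Y_K$ be the span of the $e_a$, $a\in K$, and
put $\theta^K=\pi_{Y_K}\theta$.

\begin{lem}\label{Bn}
The algebra $BE_k$ is admissible, and in it $\delta_d$ vanishes on $R^W$ for
$0<d<2k+2$. For $|K|=k+1$ we have, in $BE_k$,
\begin{equation}\label{PK}
4P_K=(-1)^k\,\theta^K\Bigl(\prod_{a\in K}y_a\Bigr),
\end{equation}
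and this element is primitive.
\end{lem}
\pf We use induction on $k$, for all $n$ at once. For $k=1$ the first sentence
is already known. Assume it for $k$.

To prove (\ref{PK}) we may take $K=\{1,\ldots,n\}$, with $n=k+1$. Then
$\theta(f_j)=0$ for $j\leq k$, and $\delta(f_n)=f_n+T$ with $T=\theta(f_n)$.
By (\ref{coass}), the element $T$ is primitive. By Proposition \ref{bound}, it is
closed and has support $V$. Put
\[ \theta_1=\theta(e_1)=2[1]+\sum_{a>1}\bigl([1,a]+\overline{[1,a]}\bigr). \]
Expanding $\prod_a(y_1-y_a)=0$, we obtain $\theta_1^{2n}=(-1)^kT$. So in
$\theta_1^{2n}$ we need only keep the closed words with support $V$.

In such a word every index $a>1$ occurs at least twice, and the number of
letters $[1]$ is even. So that number is 0 or 2. The words without $[1]$ add up
to a homogeneous component of the element $\theta_1^{2n}$ of type $D_n$. This is
zero by Subsection 6.1. The other words have coefficient 4, and each index
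$a>1$ occurs in them exactly twice.

Place a token $a$ at each position $a$, and read such a word from the left. The
letter $[1,a]$ exchanges the tokens at positions 1 and $a$. The letter
$\overline{[1,a]}$ exchanges them and changes both signs. The letter $[1]$
changes the sign of the token at position 1. The word is closed if and only if
every token returns to its place with its original sign.

Ignore the letters $[1]$ for a moment, and let $a$ be the first index to be
repeated. Its two occurrences are adjacent. Otherwise the token $a$ is moved to
a third position and is still there when $a$ occurs for the last time. Delete
this pair and continue. We see that the pairs of equal indices are nested like
parentheses. They define a tree with root 1, in which the parent of $a$ is the
index of the innermost enclosing pair, or 1 if there is none. Both letters with
index $a$ exchange the token $a$ with that of its parent.

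Call the edge from $a$ to its parent {\it mixed} if these two letters differ.
Mark the two vertices whose tokens are acted on by the letters $[1]$. The signs
are restored exactly when the mixed edges form the path between the marked
vertices.

An unmarked leaf $a>1$ now gives a square, and the word is zero. If there is no
such leaf and the marks coincide, the word contains $[1]^2$. In the remaining
case the tree consists of a stem from the root, followed by the two branches to
the marked vertices. The stem and one of the branches may be empty. The words
with a given stem $x_1\cdots x_p$ add up to
\[ x_1\cdots x_p\,P_L\,x_p\cdots x_1, \]
where $L$ consists of 1 and the indices which do not occur in the stem. For
$p>0$ this is zero in $BE_k$. Hence $\theta_1^{2n}=4P_K$, which proves
(\ref{PK}).

Return to arbitrary $n$. By (\ref{PK}), the group $W$ permutes the primitive
elements $P_K$, $|K|=k+1$, of $BE_k$. So $BE_{k+1}$ is admissible. Apply
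Proposition \ref{bound} to it. The only flats with
$h(Y)\geq2\dim Y\geq4$ are the $Y_L$, and for them $d=2|L|$. If $|L|\leq k+1$,
we have just seen that $\pi_{Y_L}\delta$ fixes all invariants. So
$d\geq2k+4$, and the induction is complete. \eop

To finish the proof of Proposition \ref{prim}, give all roots of $B_2$ length 1.
By (\ref{PK}) and Remark \ref{conv}, one of the 4-term elements is then a
nonzero multiple of $\theta(f_2)$ in the quadratic algebra. Rotation by $\pi/4$
induces an automorphism of this algebra which commutes with $\theta$. It
permutes the 4-term elements transitively, and it sends $f_2$ to $-f_2$ modulo
$f_1^2$. So these elements agree up to sign. \eop

\noindent{\it Proof of Theorem \ref{main} {\rm (b)}.} By Lemma \ref{Bn}, the
ideal $\fa$ contains $f_1,\ldots,f_k$. We have
\[ \xi_{\rm sh}(y_i)=4,\qquad
\xi_{\rm lo}(y_i)=4\sum_{a\neq i}\frac{y_i}{y_i-y_a}. \]
Therefore
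\begin{equation}\label{xi}
\xi_{\rm sh}\sigma_j=4(n-j+1)\,\sigma_{j-1},\qquad
\xi_{\rm lo}\sigma_j=4\binom{n-j+1}{2}\sigma_{j-1}.
\end{equation}
Put $G(t)=\prod_a(t+y_a)$. Let $D_j$ be the derivation of $R^W$ with
$D_jG=d^jG/dt^j$. Then (\ref{xi}) says that $\xi_{\rm sh}=4D_1$ and
$\xi_{\rm lo}G=2tG''$. It follows that
\[ \xi_{\rm lo}D_j-D_j\xi_{\rm lo}=2j\,D_{j+1}. \]
So $D_j$ is a multiple of a commutator with $j$ factors. By
Proposition \ref{der}, it preserves $\fa\cap R^W$ for $j>k$. Moreover,
$D_jf_j=n!/(n-j)!$ and $D_jf_i=0$ for $i<j$. Lemmas \ref{tri} and \ref{ker} give
the result. \eop

\subsection{$F_4$-bracket algebra}

The long roots form a system of type $D_4$. The short roots form three
orthogonal frames, one of which is $\{\pm e_i\}$, and $W/W(D_4)\cong S_3$
permutes these frames. With $\sigma_j$ as above, put
\[ a=\sigma_1,\qquad s=\sigma_2-\frac{a^2}{4},\qquad
b=\sigma_3-\frac{as}{6}-\frac{a^3}{72},\qquad p=e_1e_2e_3e_4 . \]
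These are basic invariants of $W(D_4)$. By (\ref{xi}), we have
$\xi_{\rm lo}=24\,\partial/\partial a$ in these coordinates.

The kernel of $\xi_{\rm lo}$ is stable under $W$, and its part of degree 6 is
$\R b$. A short reflection fixes $b$, so $b$ is $W$-invariant. The products of
the roots in the three frames are, up to sign,
\[ p_1=p,\qquad p_2=\frac s4-\frac p2,\qquad p_3=-\frac s4-\frac p2 . \]
Their sum is zero, and a short reflection acts on them as minus a
transposition. So $\R s+\R p$ is the reflection representation of $S_3$, and
$R^W=\R[a,b,c,d]$, where
\[ c=8\sum p_i^2=s^2+12p^2,\qquad
d=32(p_1-p_2)(p_2-p_3)(p_3-p_1)=4s^3-3cs . \]
For $D=\sum\partial/\partial y_i$ we find $Da=4$, $Ds=a$ and
\[ Db=\frac{4s}{3}+\frac{a^2}{6},\qquad Dc=4as+12b+\frac{a^3}{6},\qquad
Dd=-3ac-36bs-\frac{a^3s}{2}. \]
For $f\in R^W$, the polynomial $\xi_{\rm sh}f/12$ is the average of $Df$ over
$W$. The average of $s$ is zero. So the derivations $X=\xi_{\rm lo}/24$ and
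$Z=\xi_{\rm sh}/12$ of $R^W$ are
\[ X=\frac{\partial}{\partial a},\qquad
Z=4\frac{\partial}{\partial a}+\frac{a^2}{6}\frac{\partial}{\partial b}
+\Bigl(12b+\frac{a^3}{6}\Bigr)\frac{\partial}{\partial c}
-3ac\frac{\partial}{\partial d}. \]
Consequently
\[ ({\rm ad}\,X)^2Z=\frac13\frac{\partial}{\partial b}+a\frac{\partial}{\partial c},
\qquad ({\rm ad}\,X)^3Z=\frac{\partial}{\partial c},\qquad
\bigl[({\rm ad}\,X)^3Z,\,({\rm ad}\,X)Z\bigr]=-3\frac{\partial}{\partial d}. \]
The relations of $BE(F_4)$ have degree at most 4. By Proposition \ref{der},
these three derivations preserve $\fa\cap R^W$. This ideal contains $f_1=a$.
Lemmas \ref{tri} and \ref{ker} give $\fa=(f_1)$. \eop

\subsection{Dunkl elements for $I_2(m)$}

Let $\zeta=\exp(\pi\sqrt{-1}/m)$. Take the roots $\gamma_j=\zeta^j$ in
$V={\bf C}$, so that $\gamma_{j+m}=-\gamma_j$. Over ${\bf C}$ the Dunkl elements
are spanned by
\[ u=\sum_{j=0}^{m-1}\zeta^j[\gamma_j] \]
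and its conjugate $\bar u$. The relation $\theta(f_1)=0$ reads $u\bar u=0$. Any
further homogeneous relation would make $u$ or $\bar u$ nilpotent, and hence
both. So it suffices to show that $u$ is not nilpotent for $m\geq5$.

Let $m'$ be a proper divisor of $m$. Kill the letters outside a subsystem of
type $I_2(m')$. This kills all 4-term elements. It gives a map from
$BE(I_2(m))$ to the quadratic algebra of $I_2(m')$, which sends $u$ to $u$.
Every $m\geq5$ is divisible by 4, 6, 9 or a prime $\geq5$. So we need only treat
the following cases, and for $m=4$ we need only the quadratic relations.
\[ \begin{array}{c|cc|cc}
m & a_0 & k_0 & a_1 & k_1\\ \hline
\mbox{prime}\geq5 & 1&2&1&2\\
4 & 2&1&2&1\\
6 & 2&3&3&2\\
9 & 3&2&3&2
\end{array} \]
Extend $a_t$ and $k_t$ with period 2, and put $N_t=k_0+\cdots+k_{t-1}$. Take a
vector space with basis $v_{t,\epsilon}$, where $t\geq0$ and
$\epsilon\in\{0,1\}$. Draw an arrow from each $v_{t,\epsilon}$ to each
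$v_{t+1,\epsilon'}$, with the label
\[ j=N_t+a_t\epsilon+a_{t+1}\epsilon'. \]
Let $[\gamma_j]$ have the matrix entry $(-1)^{\epsilon'}$ along this arrow. Let
the letters not proportional to $[\gamma_j]$ have the entry 0 there.

There are two paths from $v_{t,\epsilon}$ to $v_{t+2,\epsilon''}$. Along either
of them the second label exceeds the first by
\[ \kappa=k_t+a_t(\epsilon''-\epsilon). \]
The table shows that $m\nmid\kappa$, so the squares act as zero. It also shows
that $\gcd(\kappa,m)$ divides $a_{t+1}$. The first labels of the two paths
differ by $a_{t+1}$. Hence their words occur, with equal coefficients, in the
same relation $\sum_j[\gamma_{j+\kappa}][\gamma_j]$, where $j$ runs over a coset
of $\kappa{\bf Z}$ in ${\bf Z}/m$. The two paths have opposite signs. So all the
quadratic relations hold.

Now consider the 4-term elements. If $m$ is prime or $m=9$, then
$\kappa\equiv\pm1\pmod m$ forces $(\epsilon,\epsilon'')=(1,0)$. This cannot
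happen at both $t$ and $t+2$. But every word of a 4-term element contains four
successive letters whose indices differ by $\pm1$ at each step. So each such
word acts as zero.

If $m=6$, every such word contains five successive letters whose four
differences are all $1$ or all $-1$. For even $t$, each of the values
$\kappa\equiv1$ and $\kappa\equiv-1$ determines a pair $(\epsilon,\epsilon'')$
with $\epsilon\neq\epsilon''$. So the same value cannot occur at both $t$ and
$t+2$, and again the word acts as zero.

Finally, the coefficient of $v_{N,0}$ in $u^Nv_{0,0}$ is a root of unity times
\[ \prod_{t=1}^{N-1}(1-\zeta^{2a_t}). \]
This is nonzero, since $m\nmid a_t$. The proof of Theorem \ref{main} is
complete. \eop

\end{document}
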